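\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{conj}{Voevodsky's Conjecture 8}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oo}{\otimes}
\newcommand{\map}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Slices of co-operations for $KGL$ via complex realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pelaez--Weibel theorem on the slices of the
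smash powers of $KGL$, and remove one of its hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a separated Noetherian scheme of finite dimension, $\SH(S)$ its
motivic stable homotopy category, and $KGL$ the spectrum of homotopy
$K$-theory \cite{V-ICM}. Pelaez and Weibel \cite{PW} determined the slices
of the smash powers of $KGL$, settling a conjecture of Voevodsky for smooth
schemes over a perfect field. In this note we obtain their theorem by
comparing $KGL$ directly with the topological spectrum $KU$, without
computing the ring of co-operations of either one.

As in \cite{PW}, ring spectra, modules and cosimplicial objects are taken
in the homotopy category. A commutative ring spectrum $E$ gives a
cosimplicial ring spectrum $N^\bullet E$ with $N^nE=E^{\wedge n+1}$.
If $\iota_0,\dots,\iota_n:E\to N^nE$ are the inclusions of the factors,
then $\theta:[m]\to[n]$ acts by the ring map $\theta_*$ with
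$\theta_*\iota_j=\iota_{\theta(j)}$. Write $T$ for the pointed projective
line, $s_q$ for the slice functors of \cite{Vslice}, and $H\Z$ for the
motivic Eilenberg--Mac\,Lane spectrum.

\begin{conj}[\cite{Vslice}]
For each $q$, the cosimplicial spectra $s_qN^\bullet KGL$ and
$(T^q\wedge H\Z)\oo\pi_{2q}N^\bullet KU$ are isomorphic.
\end{conj}

Taking all $q$ together (see \ref{notation}), one has the following
multiplicative statement.

\begin{thm}[Pelaez--Weibel]\label{thm:perfect}
For $S$ smooth over a perfect field, the cosimplicial ring spectra
$s_*N^\bullet KGL$ and $H\Z\oo\pi_{2*}N^\bullet KU$ are isomorphic.
\end{thm}

For such $S$ the unit maps induce $H\Z\cong s_0(\one)\cong s_0(KGL)$, by
Levine's theorems \cite{L} and smooth base change. So
Theorem \ref{thm:perfect} follows from part (b) of the next theorem, which
is the one we prove.

\begin{thm}\label{thm:main}
Let $S$ be any separated Noetherian scheme of finite dimension.

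\noindent{\rm(a)} For each $n\ge0$ there is an isomorphism of graded ring
spectra
\[
\phi^n:\ s_0(KGL)\oo\pi_{2*}(KU^{\wedge n+1})\map{\cong}
s_*(KGL^{\wedge n+1}).
\]
The $\phi^n$ commute with every codegeneracy, and with the cofaces
$\partial^i$ for $i>0$.

\noindent{\rm(b)} If $s_0(\one)\to s_0(KGL)$ is an isomorphism, they also
commute with $\partial^0$, and so form an isomorphism of cosimplicial
graded ring spectra
\[
s_0(KGL)\oo\pi_{2*}N^\bullet KU\map{\cong}s_*N^\bullet KGL.
\]
\end{thm}

This contains the main theorem of \cite{PW}, where $\sigma^0$ is excluded
from (a), and where (b) has the further hypothesis that the endomorphism
ring of $s_0(\one)$ is torsionfree. (The exponent in (a) is printed there
as $n$, but the accompanying text takes $n=0$ to be the case of one factor,
as we do.)

\begin{rmk}
Bachmann, Elmanto and Morrow \cite[Cor.\,9.7]{BEM} have since shown that
the hypothesis of (b) always holds. Thus Conjecture 8 is true over every
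$S$ with their definition $H\Z=s_0(KGL)$. We make no use of their theorem.
\end{rmk}

The proof has two steps. Over $\Spec\Z$, we show that $N^nKGL$ is a free
$KGL$-module. Since $K_0(\Z)=\Z=\pi_0KU$, complex realization then
identifies $\pi_{2*,*}N^\bullet KGL$ with $\pi_{2*}N^\bullet KU$. This
identification respects products and all cosimplicial operators, because
realization is a symmetric monoidal functor. In the second step we pull
these homotopy classes back to $S$ and project them to the slices.

The argument of \cite{PW} uses Snaith's theorem and its motivic version
\cite{GS,SO}, together with the multiplicative formal group law, to express
both sides through numerical polynomials. It then checks $\partial^0$ and
$\sigma^0$ by separate arguments. The outcome of our first step
(Proposition \ref{prop:compare}) can also be extracted from \cite{AC} and
the description of $KGL_{**}KGL$ by Naumann, Spitzweck and {\O}stv{\ae}r
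\cite[9.1]{NSO}; see also \cite[\S9]{AHI}. That route depends on motivic
Landweber exactness and the motivic Conner--Floyd theorem. We need none of
these results, and no orientations or Hopf algebroids. Their place is taken
by the Schubert cells of a Grassmannian.

Several ideas are borrowed. Working over $\Z$ and comparing with topology
by realization is a method of Panin, Pimenov and R\"ondigs
\cite[Lemma 2.24]{PPR}, who apply it to the $KGL$-cohomology of
Grassmannians; see \cite{BBX} for the case of stable operations. Here it is
applied to homology. Mapping topological coefficients into slices goes back
to \cite{Vslice}, and is used for cosimplicial resolutions by Spitzweck
\cite[\S\S6--7]{Sp}. The freeness of $KU_0KU$ is a theorem of Adams and
Clarke \cite{AC}.

We recall a proof of that theorem in Section \ref{sec:KU}, to keep the
argument self-contained. The two steps above occupy Sections \ref{sec:Z}
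and \ref{sec:slices}.

\begin{notation}\label{notation}
We write $[X,Y]$ for morphisms in the homotopy category and
$\pi_{2q,q}E=[T^q,E]$. If $f:X\to E$ and $g:Y\to E$ are maps to a ring
spectrum with product $\mu$, we put $f\cdot g=\mu(f\wedge g)$. If $f$ and
$g$ are ring maps and $E$ is commutative, then $f\cdot g$ is a ring map.

For a free abelian group $A$, the spectrum $E\oo A$ is characterized by
$[E\oo A,Y]=\Hom(A,[E,Y])$; it is a sum of copies of $E$ indexed by a basis
of $A$. For a graded ring $A_*$ which is free as a group, $\one\oo A_*$ is
the graded ring spectrum with $T^q\oo A_q$ in degree $q$, and
$E\oo A_*=E\wedge(\one\oo A_*)$. A map of graded ring spectra
$\one\oo A_*\to B_*$ is therefore the same thing as a homomorphism of
graded rings $A_*\to\bigoplus_q[T^q,B_q]$.
\end{notation}

\section{The group $KU_0KU$}\label{sec:KU}

Recall that $\pi_*KU=\Z[u,u^{-1}]$. For each $k\ge1$ there is a stable
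Adams operation $\psi^k:KU\to KU[1/k]$, which sends $u^i$ to $k^iu^i$.
The following proof is a variant of the one in \cite{AC}; the integrality
condition in it comes from \cite{AHS}.

\begin{lem}[Adams--Clarke]\label{lem:AC}
The abelian group $H=\pi_0(KU\wedge KU)$ is free.
\end{lem}

\begin{proof}
The group $H$ is the colimit of the groups
$\widetilde{KU}_{2i}(\Z\times BU)$, which are free because $BU$ has only
even cells. Hence $H$ embeds in $H\oo\Q=\Q[t,t^{-1}]$, where
$t^i=u^{-i}\wedge u^i$. The map $\mu(1\wedge\psi^k):KU\wedge KU\to KU[1/k]$
sends $t^i$ to $k^i$, so $f(k)\in\Z[1/k]$ for every $f\in H$.

Let $H_m$ consist of the $f\in H$ in the $\Q$-span of $t^{-m},\dots,t^m$.
By Lagrange interpolation, the coefficients of such an $f$ are fixed
rational combinations of $f(2),f(2^2),\dots,f(2^{2m+1})$, and also of
$f(3),f(3^2),\dots,f(3^{2m+1})$. If $D$ is a common denominator for all
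these combinations, the coefficients of $Df$ lie in
$\Z[1/2]\cap\Z[1/3]=\Z$. Thus $H_m$ is finitely generated. The groups $H_0$
and $H_{m+1}/H_m$ are then finitely generated and torsionfree, hence free,
and $H=\bigcup H_m$ is isomorphic to their direct sum.
\end{proof}

\section{Smash powers of $KGL$ over $\Z$}\label{sec:Z}

In this section the base is $\Spec\Z$, and $K$ denotes $KGL$ over this
base. We omit $\Sigma^\infty$ from the notation. We use the following
standard facts, for which see \cite[\S6.2]{V-ICM} and \cite{PPR}.

\begin{itemize}
\item[(K1)] $K$ is a $T$-spectrum whose terms are all equivalent to the
pointed space $\Z\times\Gr$, where $\Gr=\bigcup_m\Gr(m,2m)$. Hence $K$ is
the homotopy colimit of a sequence of spectra $T^{-i}\wedge(\Z\times\Gr)$,
$i\ge0$.

\item[(K2)] $K$ is a commutative ring spectrum with
$\pi_{2*,*}K=\Z[u,u^{-1}]$, where $u\in\pi_{2,1}K$, and
$[\one,\Sigma K]=K_{-1}(\Z)=0$. The ring spectrum $KGL$ over $S$ is $p^*K$,
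where $p:S\to\Spec\Z$.

\item[(K3)] Taking complex points gives a triangulated, symmetric monoidal
functor $r$ from $\SH(\Z)$ to the topological stable homotopy category.
It preserves sums, $rT=S^2$, and $rK\cong KU$ as ring spectra.
\end{itemize}

For the last assertion, recall that the bonding maps of $K$, and the
restrictions of its product to the terms, classify tensor products of
virtual tautological bundles. They therefore realize to the corresponding
maps for $\Z\times BU$. These restrictions determine the product of $KU$,
since the odd $KU$-cohomology of $(\Z\times BU)^{\wedge2}$ vanishes.

\begin{defn}
An object $X$ of $\SH(\Z)$ is \emph{$K$-free} if the left $K$-module
$K\wedge X$ is isomorphic to a direct sum of copies of $K$.
\end{defn}

Put $h(X)=[\one,K\wedge X]$; its elements correspond to the $K$-module maps
$K\to K\wedge X$. Sums and smash products of $K$-free objects are $K$-free,
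and so is $T^q$ for every $q\in\Z$, because $u$ is a unit. The next lemma
is well known; cf.\ \cite[\S6]{NSO}.

\begin{lem}\label{lem:Gr}
Each $\Gr(m,2m)_+$ is $K$-free.
\end{lem}

\begin{proof}
List the Schubert cells $C_1,C_2,\dots$ in order of nonincreasing
dimension. Then $U_j=C_1\cup\dots\cup C_j$ is open, and $C_j$ is closed in
$U_j$. Each $C_j$ is a coordinate subspace of a standard affine chart, so
its normal bundle is trivial, say of rank $c$. Homotopy purity
\cite[\S3, Thm.\,2.23]{MV} identifies $U_j/U_{j-1}$ with the Thom space
$T^c\wedge (C_j)_+\simeq T^c$ of this bundle, giving a triangle
\[
(U_{j-1})_+\to (U_j)_+\to T^c\to\Sigma (U_{j-1})_+.
\]
Starting from $U_0=\emptyset$, suppose that $(U_{j-1})_+$ is $K$-free. Then
$h(\Sigma(U_{j-1})_+)=0$ by (K2), so a generator of $h(T^c)$ lifts to
$h((U_j)_+)$. The lift gives a $K$-linear section of
$K\wedge(U_j)_+\to K\wedge T^c\cong K$. Hence
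$K\wedge(U_j)_+\cong(K\wedge(U_{j-1})_+)\oplus K$ as $K$-modules.
\end{proof}

\begin{prop}\label{prop:compare}
For every $n\ge0$, $K^{\wedge n}$ is $K$-free. Realization is an
isomorphism of cosimplicial graded rings
\[
r:\ \pi_{2*,*}N^\bullet K\map{\cong}\pi_{2*}N^\bullet KU,
\]
and these rings are free as abelian groups.
\end{prop}

\begin{proof}
Call $X$ \emph{good} if the natural maps
\begin{equation}\label{eq:good}
r:h(X)\to\pi_0(KU\wedge rX)
\qquad\text{and}\qquad
[C,K]\oo h(X)\to[C,K\wedge X]
\end{equation}
are bijective, the second for every compact object $C$.

A $K$-free object is good. Indeed, an isomorphism
$\bigoplus_IK\cong K\wedge X$ realizes to an isomorphism
$\bigoplus_IKU\cong KU\wedge rX$. The maps \eqref{eq:good} thereby become
sums of copies of $\pi_{0,0}K\to\pi_0KU$ and of
$[C,K]\oo\pi_{0,0}K\to[C,K]$, and both are bijective because
$\pi_{0,0}K=\Z$. Retracts and sequential homotopy colimits of good objects
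are also good, since all four functors of $X$ in \eqref{eq:good} take such
homotopy colimits to colimits.

By Lemma \ref{lem:Gr}, each $T^{-i}\wedge(\Z\times\Gr(m,2m))_+$ is
$K$-free. Letting $m\to\infty$, we see that $T^{-i}\wedge(\Z\times\Gr)_+$
is good, and hence so is its retract $T^{-i}\wedge(\Z\times\Gr)$.
By (K1), $K$ is good.

The first map in \eqref{eq:good} now gives $h(K)\cong H$, which has a basis
by Lemma \ref{lem:AC}. This basis defines a $K$-module map
$\bigoplus K\to K\wedge K$. By the second map in \eqref{eq:good}, it
induces a bijection on $[C,-]$ for every compact $C$, so it is an
isomorphism, as $\SH(\Z)$ is compactly generated. Thus $K$ is $K$-free.

It follows that $K^{\wedge n}$ is $K$-free, and hence good. So the group
$\pi_{0,0}N^nK=h(K^{\wedge n})$ is free, and $r$ maps it isomorphically to
$\pi_0N^nKU$. Because $r$ is a symmetric monoidal functor, the map in the
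statement is a map of cosimplicial graded rings. Multiplying by powers of
the unit $\iota_0u$ shows that it is bijective in every degree.
\end{proof}

\section{The slices of $N^\bullet KGL$}\label{sec:slices}

We return to the base $S$. Recall from \cite{Vslice} that $f_qE\to E$ is
the universal map to $E$ from an object of $T^q\wedge\SH^{\rm eff}(S)$, and
that $s_qE$ is the cofiber of $f_{q+1}E\to f_qE$. These subcategories are
generated by compact objects of $\SH(S)$, so $f_q$, and hence $s_q$,
preserves sums \cite[Thm.\,5.1]{N}. The universal property gives pairings
$f_iE\wedge f_jF\to f_{i+j}(E\wedge F)$. They descend to the slices, and
make $s_*$ a lax symmetric monoidal functor to graded spectra
\cite[\S2.3]{GRSO}. In particular, $s_*$ preserves commutative ring
spectra.

Since $T^q$ lies in $T^q\wedge\SH^{\rm eff}(S)$, a map $a:T^q\to E$ lifts
uniquely to $f_qE$. We write $\bar a:T^q\to s_qE$ for the projection of
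this lift.

\begin{lem}\label{lem:bar}
For a ring spectrum $E$, the rule $a\mapsto\bar a$ is a homomorphism of
graded rings $\pi_{2*,*}E\to\bigoplus_q[T^q,s_qE]$, natural in $E$.
If $g:X\to E$ is any map and $a\in\pi_{0,0}E$, then
$s_0(g\cdot a)=s_0(g)\cdot\bar a$.
\end{lem}

\begin{proof}
By uniqueness, lifting to $f_*E$ is natural and preserves sums, products
and the unit; and $f_*E\to s_*E$ is a natural ring map. For the last
formula, let $e:\one\to s_0\one$ be the unit, so that $\bar a=s_0(a)e$.
By naturality of the pairings, $s_0(g)\cdot\bar a$ is the composite
\[
s_0X\wedge\one\map{1\wedge e}s_0X\wedge s_0\one\longrightarrow
s_0(X\wedge\one)\map{s_0(g\cdot a)}s_0E.
\]
The first two arrows compose to the identity of $s_0X$, by the unit axiom
for a lax monoidal functor.
\end{proof}

\begin{defn}
Put $A^n_q=\pi_{2q}N^nKU$. Pullback $p^*$ is symmetric monoidal, so
Proposition \ref{prop:compare} gives a map of cosimplicial graded rings
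\[
\lambda=p^*r^{-1}:\ A^\bullet_*\longrightarrow\pi_{2*,*}N^\bullet KGL.
\]
By Lemma \ref{lem:bar} and \ref{notation}, the rule
$a\mapsto\overline{\lambda a}$ defines a map of cosimplicial graded ring
spectra $\rho:\one\oo A^\bullet_*\to s_*N^\bullet KGL$. We set
\[
\phi^n=s_0(\iota_0)\cdot\rho^n:\
s_0(KGL)\wedge(\one\oo A^n_*)\longrightarrow s_*N^nKGL.
\]
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\phi^n$ is a product of two graded ring maps with commutative
target, so it is a graded ring map.

By Proposition \ref{prop:compare} there is a $K$-module isomorphism
$\bigoplus K\to N^nK$. Its components have the form $\iota_0\cdot r^{-1}a$,
where $a$ runs through a basis of $A^n_0$. Apply $p^*$ and then $s_0$, both
of which preserve sums. We obtain an isomorphism
\[
\bigoplus\nolimits_a s_0(KGL)\map{\cong}s_0N^nKGL
\]
with components
$s_0(\iota_0\cdot\lambda a)=s_0(\iota_0)\cdot\overline{\lambda a}$, by
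Lemma \ref{lem:bar}. This is the degree $0$ part $\phi^n_0$ of $\phi^n$.
The ring $A^n_*$ has a unit $w$ in each degree $q$. Multiplication by $w$
on the source and by $\overline{\lambda w}$ on the target identifies
$\phi^n_0\wedge T^q$ with $\phi^n_q$. Hence $\phi^n$ is an isomorphism.

Now let $\theta:[m]\to[n]$ be a cosimplicial operator. Since $s_*(\theta_*)$
is a ring map and $\rho$ is cosimplicial,
\begin{align*}
s_*(\theta_*)\circ\phi^m&=s_0(\iota_{\theta(0)})\cdot(\rho^n\circ\theta_*),\\
\phi^n\circ(1\oo\theta_*)&=s_0(\iota_0)\cdot(\rho^n\circ\theta_*).
\end{align*}
These agree if $\theta(0)=0$, which holds for every codegeneracy and for
every coface other than $\partial^0$. This proves (a).

Finally, let $\eta:\one\to KGL$ be the unit. Each $\iota_j\eta$ is the unit
of $N^nKGL$, so $s_0(\iota_j)s_0(\eta)=s_0(\iota_0)s_0(\eta)$. If
$s_0(\eta)$ is an isomorphism, then $s_0(\iota_j)=s_0(\iota_0)$ for all
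$j$, and the two maps agree for every $\theta$. This proves (b).
\end{proof}

\end{document}
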